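\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ha}{\widehat}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}

\title[Unconditional well-posedness of KP-II type equations]
{Normal form reduction and unconditional well-posedness for KP-II type equations on the torus and on the plane}
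\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the KP-II equation is unconditionally globally well-posed in $H^s(\T^2)$ and in $H^s(\R^2)$ for every $s>0$. Uniqueness needs only a power of the logarithm of one derivative in $x$, and no regularity in $y$. For every stronger dispersion, including the fifth order KP-II equation, the result holds in $L^2$, below which the nonlinear term is not defined. The proof combines a normal form reduction with a bootstrap on the length of frequency dependent time intervals.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness for the KP-II type equations
\begin{align}
&\p_t u-|D_x|^\al\p_x u+\p_x^{-1}\p_y^2u+\p_x(u^2)=0, \label{KP}\\
&u(0,z)=\vp(z), \label{ini}
\end{align}
where $\al\ge2$, $u$ is real valued, $z=(x,y)\in\D$, and $\D$ is $\T^2$ or $\R^2$. The case $\al=2$ is the Kadomtsev--Petviashvili II equation, and $\al=4$ is the fifth order KP-II equation. On $\T^2$ we make the usual assumption that the mean of $\vp$ in $x$ is a constant $m$.

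Bourgain \cite{Bo} proved that the KP-II equation is globally well-posed in $H^s(\D)$ for $s\ge0$. Rougher data were treated in \cite{TT}, \cite{IM}, \cite{Ha} and \cite{HHK} on $\R^2$, and in \cite{HST} on $\T^2$. For $\al>2$, see \cite{ST} and \cite{Ha}. In all these works the solution is unique in an auxiliary space of Fourier restriction type. It is natural to ask whether it is also unique among all solutions in $C([0,T]:H^s)$, that is, unconditionally. The energy method gives this for $s>2$ (see \cite{IN}), but we know of no such result close to $L^2$. We prove the following.

\begin{thm}\label{thm_main}
Assume that either
\[
\text{{\upshape(i)}}\ \ \al=2 \text{ and } s>0,\qquad\text{or}\qquad\text{{\upshape(ii)}}\ \ \al>2\text{ and }s=0.
\]
Then, for any $\vp\in H^s(\D)$, \eqref{KP}--\eqref{ini} has a solution $u\in C(\R:H^s(\D))$. For every $T>0$, it is the only solution in $L^\infty([-T,T]:H^s(\D))$, and the map $\vp\mapsto u\in C([-T,T]:H^s(\D))$ is continuous.
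\end{thm}

In case (i) existence and continuity are due to Bourgain, and the uniqueness is new. It holds in a much larger class. Put
\[
\ell(N):=\log(e+N),\qquad
w(N):=\begin{cases}\ell(N)^7&\text{when }\al=2,\\ 1&\text{when }\al>2,\end{cases}
\]
and let $\cH$ be the space with the norm $\|\vp\|_{\cH}:=\|w(|D_x|)\vp\|_{L^2(\D)}$.

\begin{thm}\label{thm_uniq}
Let $\al\ge2$ and $T>0$. Then \eqref{KP}--\eqref{ini} has at most one solution in $L^\infty([0,T]:\cH)$. Any such solution belongs to $C([0,T]:L^2(\D))$ and conserves the $L^2$ norm.
\end{thm}

\begin{rem}
The square of a general element of $H^s$ is not a distribution when $s<0$. In this sense case (ii) of Theorem \ref{thm_main} is optimal, and case (i) is optimal up to the endpoint. We do not settle the endpoint $\al=2$, $s=0$. The exponent $7$ has not been optimized.
\end{rem}

We use a variant of the normal form reduction, one of the tools by which Kato and Tsugawa \cite{KT} proved unconditional well-posedness for fifth order KdV type equations on $\T$. The resonant terms that lose derivatives are cancelled by means of a conserved quantity and a change of the variable $x$. The other losses are recovered by the normal form reduction, and the terms in which a loss survives are singled out and treated by using the equation again. The reduction goes back to Shatah \cite{Sh}. For its use in unconditional uniqueness, see Babin--Ilyin--Titi \cite{BIT} and Kishimoto \cite{Ki}.

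We describe the argument for $\al=2$ and $\D=\T^2$. Write $\zeta=(\xi,\eta)$ and
\[
\omega(\zeta):=\xi|\xi|^\al-\eta^2/\xi,\qquad U(t):=\mathcal F^{-1}e^{it\omega}\mathcal F .
\]
The function $v:=U(-t)u$ satisfies
\[
\p_t\ha v(\zeta)=-i\xi\sum_{\substack{\zeta=\zeta_1+\zeta_2\\ \xi_1\xi_2\neq0}}e^{it\Phi}\,\ha v(\zeta_1)\ha v(\zeta_2)-2im\xi\,\ha v(\zeta),\qquad |\Phi|\ge3|\xi\xi_1\xi_2|.
\]
The last term is resonant and loses a derivative. It is cancelled by
\begin{equation}\label{change}
u(t,x,y)\mapsto u(t,x+2mt,y)-m .
\end{equation}
In contrast to \cite{KT}, no further resonant term has to be cancelled. After a differentiation by parts in the sum, however, three difficulties remain.

The first comes from two frequencies $|\xi_1|\sim|\xi_2|\sim M$ which produce a lower one. The reduction leaves a term of the type $M^{-1}P_Mu\cdot P_M(u^2)$. Since $u^2$ is only in $L^1$, we need $P_Mu$ in $L^\infty$. For the KdV equation this costs $M^{1/2}$, and the sum over $M$ converges. Here the relevant region is $|\eta|\lec M^2$, and the Bernstein inequality costs $M^{3/2}$. Dispersion on time intervals of length $M^{-2}$ lowers the cost to $M$, up to logarithms. This is exactly what the reduction gains. It is the reason why we need a logarithmic weight when $\al=2$ and none when $\al>2$.

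The second comes from a low frequency $K$ and a high frequency $M$. When the time derivative falls on the low frequency factor, a loss $(M/K)^{1/2}$ survives. We use the equation once more to show that, on time scales below $K^{-3}$, this factor has $3/4$ of a time derivative instead of $1/2$. This plays the role of the additional weight in Bourgain's norm \cite{Bo}.

The third is that dispersion on $\T^2$ lasts only for a short time. We consider the largest length $\tau(\La)$ of time intervals on which the part of $u$ with frequency below $\La$ is close to a free solution. The dispersive estimate gives $\tau(\La)\gec\La^{-2}$ up to logarithms. At a suitably chosen extremal frequency $\La$, the influence of all higher frequencies is small, so that $\tau(\La)$ could be doubled. This improves the bound first to $\La^{-1}$ and then to a constant.

We carry out the reduction with differences in time instead of derivatives. In this form it is closely related to the modulation arguments used for unconditional uniqueness by Zhou \cite{Zh} and Molinet--Vento \cite{MV}. Frequency dependent time intervals were used in \cite{KTz} and \cite{IKT}. Lemma \ref{lem_bil} is a variant of the bilinear estimate in \cite{Bo}. Lemma \ref{lem_disp} is a variant of the dispersive estimates of Saut \cite{Sa} on $\R^2$ and of Ionescu--Kenig \cite{IK} for the periodic KP-I equation.

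The closest earlier results seem to be those of Guo--Molinet \cite{GM} and Molinet--Zhu \cite{MZ}. The former gives unconditional well-posedness of the KP-I equation in $H^{s,0}(\R^2)$ for $s>3/4$. The latter gives it in $L^2(\R)$ for fractional KdV equations with dispersion exponent in $(55/38,2]$. Besides the equation, our work differs from them in two points:
(i) The periodic case is included, at the same regularity.
(ii) No energy estimate for the difference of two solutions is needed, since every solution is shown to lie in a space where a bilinear estimate holds.

We end this section with some conventions. By a solution on $[0,T]$ we mean a bounded measurable function $u:[0,T]\to L^2(\D)$, with mean $m$ in $x$ when $\D=\T^2$, such that for all $t$
\begin{equation}\label{duh}
\ha u(t,\zeta)=e^{it\omega(\zeta)}\ha\vp(\zeta)-i\xi\int_0^te^{i(t-t')\omega(\zeta)}\ha{u^2}(t',\zeta)\,dt'\qquad(\xi\ne0).
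\end{equation}
After a change on a null set of times, this is the same as to say that the $x$-derivative of \eqref{KP} holds in distributions. A solution is weakly continuous in $L^2$, so a bound in $\cH$ for almost every $t$ holds for every $t$. By \eqref{change} we assume $m=0$ from now on. Constants in $\lec$ depend only on $\al$. We write $L^p_IL^q:=L^p(I:L^q(\D))$ and $L^2_I:=L^2_IL^2$.

\section{notations and preliminary lemmas}

We put
\[
\ka:=\al/2-1\ge0,\qquad \be:=2+\ka,\qquad \la:=\eta/\xi .
\]
The letters $K,M,N,\La$ denote elements of $2^{\Z}$, and $\La\ge1$. Let $P_N$, $P_{<1}$ and $P_{\ge1}$ be the Fourier projections to $N\le|\xi|<2N$, $0<|\xi|<1$ and $|\xi|\ge1$. On $\T^2$ all terms with $N<1$ are zero. Let $S_\La$ be the Fourier projection to
\[
\{0<|\xi|<2\La,\ |\la|\le\La^\be\}\ \text{ on }\T^2,\qquad \{0<|\xi|<2\La\}\ \text{ on }\R^2,
\]
and let $S_\infty$ be the projection to $\xi\neq0$.

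\begin{lem}\label{lem_phase}
Let $\zeta_0+\zeta_1+\zeta_2=0$ and $\xi_0\xi_1\xi_2\ne0$. Then $\Phi:=\sum_{j=0}^2\omega(\zeta_j)$ satisfies
\[
|\Phi|\gec \min_j|\xi_j|\,\max_j|\xi_j|^\al+\min\{|\xi_0|,|\xi_1|\}(\la_0-\la_1)^2 .
\]
\end{lem}

\begin{proof}
We have $\Phi=\sum_j\xi_j|\xi_j|^\al+\xi_0\xi_1\xi_2^{-1}(\la_0-\la_1)^2$. Both terms have the sign of $\xi_0\xi_1\xi_2$. It remains to use $(a+b)^{\al+1}-a^{\al+1}-b^{\al+1}\ge\al ab^\al$ for $0<a\le b$, and $|\xi_2|\le2\max\{|\xi_0|,|\xi_1|\}$.
\end{proof}

\begin{defn}
Let $I$ be a compact interval and $f:I\to L^2(\D)$. For $r\in\R$ we put
\[
f^r(t):=U(-r)f(t+r)\quad(t\in I-r),\qquad I_r:=I\cap(I-r),
\]
and we define
\[
\mu_I(f,h):=\sup_{|r|\le h}\|f^r-f\|_{L^2_{I_r}},\qquad
\|f\|_{X(I)}:=\sup_{t\in I}\|f(t)\|_{L^2}+\sup_{h>0}\frac{\mu_I(f,h)}{h^{1/2}} .
\]
We say that $F\in L^2(\R\times\D)$ has modulation at most $L$ if the Fourier transform of $U(-t)F(t)$ in $t$ is supported in $[-L,L]$.
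\end{defn}

Note that $\mu_I(f,h)$ is the $L^2$ modulus of continuity of $U(-t)f(t)$. It vanishes for free solutions, and
\begin{equation}\label{subadd}
\mu_I(f,ah)\le(1+a)\mu_I(f,h)\qquad(a>0).
\end{equation}
The function $f^r$ has the same Fourier support in $\zeta$ as $f$, and $\|f^r\|_{X(I-r)}=\|f\|_{X(I)}$.

\begin{lem}\label{lem_X}
{\upshape(i)} Let $|I|\le\tau$ and $n\in\N$, and let $I'$ run over the subintervals of $I$ of length at most $\tau/n$. Then
\[
\|f\|_{X(I)}\lec n^{1/2}\sup_{I'}\|f\|_{X(I')},\qquad \mu_I(f,h)\lec n^{3/2}\sup_{I'}\mu_{I'}(f,h).
\]
{\upshape(ii)} Let $L_0>0$ and $L_j:=2^jL_0$. Then $1_If=\sum_{j\ge0}f_j$, where $f_j$ has modulation at most $L_j$, its Fourier support in $\zeta$ lies in that of $f$, and
\[
\|f_0\|_{L^2}\le\|f\|_{L^2_I},\qquad\|f_j\|_{L^2}\lec L_j^{-1/2}\|f\|_{X(I)}\quad(j\ge1).
\]
\end{lem}

\begin{proof}
(i) If $|r|\le\tau/2n$, then $I_r$ is covered by $O(n)$ sets $I'_r$, so that
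\[
\|f^r-f\|_{L^2_{I_r}}\lec n^{1/2}\sup_{I'}\mu_{I'}(f,|r|).
\]
For $\tau/2n<|r|\le\tau$, we use $\|f^r-f\|_{L^2_{I_r}}\le2\tau^{1/2}\|f\|_{L^\infty_IL^2}$ in the first estimate and \eqref{subadd} in the second.

(ii) The function $F:=1_If$ satisfies $\|F^r-F\|_{L^2(\R\times\D)}^2\lec|r|\|f\|_{X(I)}^2$. The mean of $|e^{ir\sigma}-1|^2$ over $0\le r\le2/L$ is at least $1$ when $|\sigma|\ge L$. By Plancherel's theorem, the part of $U(-t)F$ with time frequency $|\sigma|\ge L$ has norm $\lec L^{-1/2}\|f\|_{X(I)}$. We decompose dyadically in $\sigma$.
\end{proof}

For $G\in L^\infty_IL^1$ and $t_0:=\min I$ we define, on the Fourier side,
\[
\cI(G)(t):=\int_{t_0}^tU(t-t')\p_xG(t')\,dt'.
\]
It satisfies
\begin{equation}\label{incr}
\cI(G)^r(t)-\cI(G)(t)=\int_t^{t+r}U(t-t')\p_xG(t')\,dt'.
\end{equation}

\begin{lem}\label{lem_dual}
Let $P$ be $P_N$ or $P_NS_\La$. Call $\psi$ a test function if $\psi=P\psi$, $\|\psi\|_{X(I)}\le1$ and $\psi$ has bounded Fourier support in $\zeta$. Then
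\[
\|P\,\cI(G)\|_{X(I)}\lec N\sup_\psi\Big|\int_I\int_\D\psi\,G\,dz\,dt\Big| .
\]
\end{lem}

\begin{proof}
If $\psi$ is a test function, so is $\p_x\psi/2N$. Since $\omega$ is odd, the transpose of $U(t)$ is $U(-t)$. Pairing $\cI(G)(t)$ with a unit vector $\phi=P\phi\in L^2(\D)$ leads to $\psi(t')=1_{[t_0,t]}(t')U(t'-t)\phi$, for which $\|\psi\|_{X(I)}\le2$.

Pairing \eqref{incr}, for $r>0$, with a unit vector $\phi=P\phi\in L^2_{I_r}$ extended by zero leads to
\[
\psi(t')=\int_{t'-r}^{t'}U(t'-t)\phi(t)\,dt .
\]
By Young's inequality, $\|\psi\|_{L^\infty_IL^2}\le r^{1/2}$ and $\mu_I(\psi,h)\le2\min\{r,h\}$. Thus $\|\psi\|_{X(I)}\le3r^{1/2}$. In both cases it suffices to take $\phi$ with bounded Fourier support.
\end{proof}

\begin{lem}\label{lem_bil}
Let $|I|\le1$, $K\le M$, $f=P_Kf$ and $g=P_Mg$. Then
\[
\|fg\|_{L^2_I}\lec|I|^{1/8}K^{1/2}\min\{1,K\}^{1/4}\|f\|_{X(I)}\|g\|_{X(I)} .
\]
\end{lem}

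\begin{proof}
By splitting and taking complex conjugates, we may assume that $f$ and $g$ have Fourier support in $\xi>0$. Fix $\zeta$, $c\in\R$ and $L\ge1$, and put $\zeta_2:=\zeta-\zeta_1$. We claim that the counting or Lebesgue measure of
\[
E:=\{\zeta_1: K\le\xi_1<2K,\ \xi_2\ge K,\ |\omega(\zeta_1)+\omega(\zeta_2)-c|\le2L\}
\]
satisfies
\begin{equation}\label{count}
|E|\lec K\min\{1,K\}^{1/2}L^{3/4}.
\end{equation}
Put $\nu:=\eta_1-\xi_1\eta/\xi$ and $p:=\xi_1\xi_2/\xi\sim K$. Then
\[
\omega(\zeta_1)+\omega(\zeta_2)-c=d(\xi_1)-\nu^2/p,\qquad d(\xi_1):=\xi_1^{\al+1}+\xi_2^{\al+1}-\eta^2/\xi-c .
\]
Thus, for fixed $\xi_1$, the variable $\eta_1$ lies in two intervals of length
\[
\lec K^{1/2}\min\{L^{1/2},L|d(\xi_1)|^{-1/2}\}\le K^{1/2}\min\{L^{1/2},L^{3/4}|d(\xi_1)|^{-1/4}\}.
\]
When $K<1$ we have $\D=\R^2$, and the first bound gives \eqref{count}.

When $K\ge1$ we have $d''\ge K$ on the range of $\xi_1$, and we extend $d$ to $\R$ with this property. Let $Z$ consist of the zeros of $d$, or of its minimum point if there are none. Then $Z$ has at most two points and $|d(\xi_1)|\ge K\operatorname{dist}(\xi_1,Z)^2/2$. We use the first bound if $\operatorname{dist}(\xi_1,Z)\le1$ and the second otherwise. This gives
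\[
|E|\lec K+(KL)^{1/2}+K^{3/4}L^{3/4},
\]
which proves \eqref{count}.

Now let $f$ and $g$ have norm one, and decompose them by Lemma \ref{lem_X} (ii) with $L_0=|I|^{-1}$. Then $\|f_j\|_{L^2}+\|g_j\|_{L^2}\lec L_j^{-1/2}$ for all $j\ge0$. For $i\le j$, the Schwarz inequality in the space-time Fourier variables and \eqref{count} give
\[
\|f_ig_j\|_{L^2}\lec\big(L_iK\min\{1,K\}^{1/2}L_j^{3/4}\big)^{1/2}\|f_i\|_{L^2}\|g_j\|_{L^2}
\lec K^{1/2}\min\{1,K\}^{1/4}L_j^{-1/8}.
\]
The same holds for $f_jg_i$. We sum over $i\le j$.
\end{proof}

\begin{lem}\label{lem_disp}
{\upshape(i)} If $f=S_\La f$, then
\[
\|f\|_{L^2_IL^\infty}\lec\ell(\La)^2\big(\La^{\be/2}|I|^{1/2}\|f\|_{L^\infty_IL^2}+\|f\|_{X(I)}\big).
\]
{\upshape(ii)} If $\D=\R^2$, then for any $N$ and any interval $J$
\[
\Big\|\int_JU(-t)P_NG(t)\,dt\Big\|_{L^2}\lec(N|J|)^{3/4}\|G\|_{L^\infty_JL^1}.
\]
\end{lem}

\begin{proof}
For $N\le\La$ put $\rho_N(\zeta):=1_{N\le|\xi|<2N}\,e^{-\e\eta^2/|\xi|}$, and let $k_N(t,z)$ be the inverse Fourier transform of $\rho_Ne^{it\omega}$. On $\T^2$ we take $\e=N^{-1}\La^{-2\be}$, so that $\rho:=\sum_{N\le\La}\rho_N\ge e^{-2}$ on the support of $S_\La$. On $\R^2$ the bounds below are uniform in $\e>0$, and we let $\e\to0$ at the end. We claim that
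\begin{equation}\label{ker}
|k_N(t,z)|\lec N^{3/2}|t|^{-1/2},\qquad\text{and}\qquad |k_N(t,z)|\lec|t|^{-1}\ \text{ if }N\ge1,
\end{equation}
for $|t|\le\La^{-\be}$ on $\T^2$ and for all $t$ on $\R^2$.

By symmetry we consider only $\xi>0$. Put $b:=\e+it$. On $\T^2$, the Poisson summation formula gives
\[
\sum_{\eta\in\Z}e^{iy\eta-b\eta^2/\xi}=\Big(\frac{\pi\xi}b\Big)^{1/2}\sum_{j\in\Z}e^{-\xi(y+2\pi j)^2/4b}.
\]
We have $\operatorname{Re}(1/b)\ge1/2N$ for $|t|\le\La^{-\be}$. Hence the $j$-th term is the product of a linear oscillation in $\xi$ and an amplitude whose supremum and total variation on $[N,2N]$ are
\[
\lec(N/|t|)^{1/2}e^{-(y+2\pi j)^2/8}.
\]
A trivial summation in $\xi$ gives the first bound in \eqref{ker}. The phase in $\xi$ is $t\xi^{\al+1}$ plus a linear function. By van der Corput's second derivative test \cite[Theorem 5.9]{Ti}, the corresponding exponential sum over any subinterval of $[N,2N)$ is
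\[
\lec N(|t|N^{\al-1})^{1/2}+(|t|N^{\al-1})^{-1/2}.
\]
Summation by parts yields $|k_N|\lec N^\be+N^{-\ka}|t|^{-1}\lec|t|^{-1}$. On $\R^2$ only the term $j=0$ appears, and the oscillatory integral in $\xi$ is $\lec(|t|N^{\al-1})^{-1/2}$. This proves \eqref{ker}.

We obtain (ii) by squaring the norm and using the first bound in \eqref{ker}.

To prove (i), take a Schwartz function $\theta\ge0$ with $\theta\ge1$ on $[-1,1]$ and with $\check\theta$ supported in $[-1,1]$. Let $L\ge\La^\be$, and let $\sigma$ be the variable dual to $t$. The multiplier $\theta((\sigma-\omega(\zeta))/L)\rho(\zeta)$ has the kernel $L\check\theta(Lt)\sum_{N\le\La}k_N(t,z)$. By \eqref{ker}, the $L^1_tL^\infty$ norm of this kernel is $\lec L\min\{\ell(\La)^2,(\La^3/L)^{1/2}\}$. This bounds the norm of the multiplier from $L^2_tL^1$ to $L^2_tL^\infty$. By the $TT^*$ argument,
\[
\|F\|_{L^2_tL^\infty}\lec L^{1/2}\min\{\ell(\La),(\La^3/L)^{1/4}\}\|F\|_{L^2}
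\]
whenever $F=S_\La F$ has modulation at most $L$. We apply this to the pieces in Lemma \ref{lem_X} (ii) with $L_0=\La^\be$, and sum over $j$.
\end{proof}

\section{the normal form reduction}

Differentiation by parts gains $|\Phi|^{-1}$ and puts a time derivative on one factor. Our functions have only a fraction of a time derivative, so we use differences with step $|\Phi|^{-1}$ instead. For $f$ and $g$ defined on $I$, put
\[
B(f,g):=\sup_{r,r'\in\R}\|f^rg^{r'}\|_{L^2_{(I-r)\cap(I-r')}} .
\]
Lemmas \ref{lem_bil} and \ref{lem_disp} (i) apply to $f^r$ and $g^{r'}$ with the same bounds as to $f$ and $g$.

\begin{prop}\label{prop_NF}
Let $\psi,f,g\in X(I)$, and let $\psi$ have bounded Fourier support in $\zeta$. Assume that $|\Phi|\gec1/h$ whenever $\zeta_0$, $\zeta_1$, $\zeta_2$ lie in the respective Fourier supports and have sum zero. Then
\[
\Big|\int_I\int_\D\psi fg\Big|\lec h^{1/2}\|\psi\|_{X(I)}B(f,g)+\mu_I(f,h)B(\psi,g)+\mu_I(g,h)B(\psi,f).
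\]
\end{prop}

\begin{proof}
By \eqref{subadd} we may assume $|\Phi|\ge1/h$. Put
\[
\mathcal T(r):=\int_{I-r}\int_\D\psi^rf^rg^r
=c\int_I\int_{\zeta_0+\zeta_1+\zeta_2=0}e^{-ir\Phi}\,\ha\psi(t,\zeta_0)\ha f(t,\zeta_1)\ha g(t,\zeta_2).
\]
The last integral converges absolutely. Take a Schwartz function $\chi$ with $\int\chi=1$ and with $\ha\chi$ supported in $(-1,1)$. Then $\int\chi(r)\mathcal T(hr)\,dr=0$, and therefore
\begin{equation}\label{NF}
\mathcal T(0)=\int_\R\chi(r)\big(\mathcal T(0)-\mathcal T(hr)\big)\,dr .
\end{equation}
On $I_r$ we use the Leibniz rule for differences,
\[
\psi fg-\psi^rf^rg^r=(\psi-\psi^r)fg+\psi^r(f-f^r)g+\psi^rf^r(g-g^r).
\]
The remaining parts of $\mathcal T(0)-\mathcal T(r)$ are the boundary terms. They are integrals over $I\setminus I_r$ and $(I-r)\setminus I_r$, and each of these sets has measure at most $|r|$. Thus they are bounded by $|r|^{1/2}\|\psi\|_{L^\infty_IL^2}B(f,g)$. We obtain
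\begin{align*}
|\mathcal T(0)-\mathcal T(r)|\lec{}&|r|^{1/2}\|\psi\|_{X(I)}B(f,g)\\
&+\mu_I(f,|r|)B(\psi,g)+\mu_I(g,|r|)B(\psi,f).
\end{align*}
We substitute this into \eqref{NF} and use \eqref{subadd}.
\end{proof}

\section{nonlinear estimates}

In this section $|I|\le1$. We first define the norm in which solutions will be bounded.

\begin{defn}
For $1\le\La\le\infty$ and $N\le\La$, we put
\[
[f]_{N,\La}:=\sup_{\max\{N,1/2\}\le M\le\La}M^{3/2+\ka}\mu_I(f,N^{-1}M^{-\al})
\]
and $\|f\|_{N,\La}:=\|f\|_{X(I)}+[f]_{N,\La}$. For $f=S_\La f$, we put
\[
\|f\|_{Y_\La(I)}:=\|f\|_{X(I)}+\sup_{N<1}N^{-1/4}[P_Nf]_{N,\La}+\sup_{1\le N\le\La}w(N)\|P_Nf\|_{N,\La}.
\]
\end{defn}

We will use two ways to bound these quantities. Since $3\al/4\ge3/2+\ka$,
\begin{equation}\label{Y1}
\mu_I(f,h)\le R(Nh)^{3/4}\ \text{ for all }h>0\quad\Longrightarrow\quad[f]_{N,\infty}\lec R .
\end{equation}
Since $[f]_{N,\La}\le(\La/N)^{1/2}\|f\|_{X(I)}$, we also have, for $\La<\infty$ and $f=S_\La f$,
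\begin{equation}\label{Y2}
\|P_{\ge1}f\|_{Y_\La(I)}\lec\sup_{1\le N\le\La}(\La/N)^{1/2}w(N)\|P_Nf\|_{X(I)} .
\end{equation}

The first proposition controls the interactions among frequencies below $\La$.

\begin{prop}\label{prop_in}
Let $1\le\La\le\infty$, $f=S_\La f$ and $g=S_\La g$. Then
\[
\|S_\La\cI(fg)\|_{Y_\La(I)}\lec|I|^{1/8}\|f\|_{Y_\La(I)}\|g\|_{Y_\La(I)} .
\]
\end{prop}

Its proof rests on the next two lemmas.

\begin{lem}\label{lem_low}
We have $\|P_{<1}\cI(G)\|_{Y_\infty(I)}\lec|I|^{1/2}\|G\|_{L^\infty_IL^1}$.
\end{lem}

\begin{proof}
We may assume $\D=\R^2$ and $\|G\|_{L^\infty_IL^1}=1$. By Lemma \ref{lem_disp} (ii) and \eqref{incr},
\[
\|P_N\cI(G)(t)\|_{L^2}\lec N(N|I|)^{3/4},\qquad\mu_I(P_N\cI(G),h)\lec|I|^{1/2}N(Nh)^{3/4}.
\]
Only $h\le|I|$ matters in the $X(I)$ norm. Hence, by \eqref{Y1}, $\|P_N\cI(G)\|_{N,\infty}\lec N|I|^{1/2}$ for $N<1$, which gives the lemma.
\end{proof}

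\begin{lem}\label{lem_dyad}
Let $N\ge1$, $K\le M\le\La$, $f=P_Kf$ and $g=P_Mg$. Put
\[
R:=|I|^{1/8}\big(\min\{1,K\}^{1/4}\|f\|_{X(I)}+[f]_{K,\La}\big)\|g\|_{X(I)}.
\]
Then, for every test function $\psi=P_N\psi$,
\begin{equation}\label{tri}
N\Big|\int_I\int_\D\psi fg\Big|\lec M^{-\ka}(N/M)^{1/2}R .
\end{equation}
Moreover, $\|P_N\cI(fg)\|_{N,\infty}\lec M^{-\ka/2}R$.
\end{lem}

\begin{proof}
We may assume $P_N(fg)\ne0$. Then $N\le2M$, and in particular $M\ge1/2$.

(i) Suppose $K\le M/4$. Then $N\sim M$. By Lemma \ref{lem_phase}, Proposition \ref{prop_NF} applies with $h=K^{-1}M^{-\al}$. We have
\[
h^{1/2}=K^{-1/2}M^{-1-\ka},\qquad\mu_I(f,h)\le M^{-3/2-\ka}[f]_{K,\La}.
\]
By Lemma \ref{lem_bil}, $B(f,g)$ and $B(\psi,f)$ carry the factor $|I|^{1/8}K^{1/2}\min\{1,K\}^{1/4}$, while $B(\psi,g)$ carries $|I|^{1/8}M^{1/2}$. So each of the three terms in Proposition \ref{prop_NF} is $\lec M^{-1-\ka}R$, and \eqref{tri} follows.

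(ii) Suppose $K\ge M/2$. Then $K\ge1/4$, and Proposition \ref{prop_NF} applies with $h=N^{-1}M^{-\al}$. By Lemma \ref{lem_bil}, each of the three terms is $\lec h^{1/2}M^{1/2}R$. This gives \eqref{tri}.

Put $D:=P_N\cI(fg)$. By \eqref{tri} and Lemma \ref{lem_dual}, $\|D\|_{X(I)}\lec M^{-\ka}(N/M)^{1/2}R$. On the other hand, \eqref{incr} and Lemma \ref{lem_bil} give
\[
\mu_I(D,h)\lec hN\|fg\|_{L^2_I}\lec hNM^{1/2}R .
\]
The geometric mean of this bound and $\mu_I(D,h)\le h^{1/2}\|D\|_{X(I)}$ is
\[
\mu_I(D,h)\lec(Nh)^{3/4}M^{-\ka/2}R.
\]
We conclude by \eqref{Y1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_in}]
Let $f$ and $g$ have norm one. The part $P_{<1}\cI(fg)$ is bounded by Lemma \ref{lem_low}. For $N\ge1$ we decompose $f$ and $g$ dyadically. By symmetry it suffices to treat the products $P_Kf\,P_Mg$ with $K\le M$. For these, the quantity $R$ in Lemma \ref{lem_dyad} satisfies
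\[
R\lec|I|^{1/8}\min\{1,K\}^{1/4}w(K)^{-1}w(M)^{-1}.
\]
In case (i) of that lemma we sum over $K\le M\sim N$. In case (ii) we sum over $K\sim M\gec N$. The sums are controlled by $w^{-1}$ when $\al=2$ and by $M^{-\ka/2}$ when $\al>2$. We obtain
\begin{equation}\label{sum}
\|P_N\cI(fg)\|_{N,\infty}\lec\sum_{K,M}M^{-\ka/2}R\lec|I|^{1/8}N^{-\ka/4}w(N)^{-1}.
\end{equation}
The right-hand side is summable over $N\ge1$, so it also bounds the $X(I)$ norm.
\end{proof}

The second proposition controls the influence of a frequency $M\gg\La$. There we have information only on shorter intervals.

\begin{prop}\label{prop_ex}
Let $M\ge8\La$, $|I|\le\tau\le1$ and $n\in\N$. Assume that $\|S_Mu\|_{Y_M(I')}\le A$ for all intervals $I'\subset I$ with $|I'|\le\tau/n$. Assume also that one of the following holds:
\begin{align}
&\tau\le2/\La\quad\text{and}\quad n\le2(M/\La)^\be\ell(M)^6,\label{ca}\\
&n\le2(M/\La)\ell(M).\label{cb}
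\end{align}
Then $G_M:=(S_Mu)^2-(S_{M/2}u)^2$ satisfies
\[
\|P_{\ge1}S_\La\cI(G_M)\|_{Y_\La(I)}\lec A^2\ell(M)^{-2}.
\]
\end{prop}

\begin{proof}
We may assume $A=1$. Let $1\le N\le\La$, and let $\psi=P_NS_\La\psi$ be a test function. We write $G_M=(f'+f'')g_0$, where
\[
f':=P_MS_Mu,\qquad f'':=(S_M-S_{M/2})u-f',\qquad g_0:=(S_M+S_{M/2})u .
\]

In the integral of $\psi f'g_0$ we may replace $g_0$ by $g':=(P_{M/2}+P_M)g_0$, since $|\xi_0|<M/4$. By Lemma \ref{lem_phase}, $|\Phi|\gec NM^\al$. For this part we put
\[
(f,g):=w(M)(f',g'),\qquad h:=N^{-1}M^{-\al}.
\]
The function $f''$ vanishes on $\R^2$. On $\T^2$ its frequencies satisfy $|\la_1|>(M/2)^\be$, while $|\la_0|\le(M/8)^\be$. By Lemma \ref{lem_phase}, $|\Phi|\gec M^{2\be}\ge NM^{\al+1}$. For this part we put
\[
(f,g):=\ell(M)^{-1}(f'',g_0),\qquad h:=N^{-1}M^{-\al-1}.
\]

In both cases $f$ and $g$ are in the range of $P_{\ge1}S_M$, and
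\begin{equation}\label{norm}
\sum_K\big(\|P_Kf\|_{X(I')}+\|P_Kg\|_{X(I')}\big)\lec1\qquad(|I'|\le\tau/n).
\end{equation}
Thus their $L^\infty_IL^2$ norms are $\lec1$. By Lemma \ref{lem_X} (i), their $X(I)$ norms are $\lec n^{1/2}$. Since $M^{-1/2}\ell(M)^2\lec w(M)^{-2}$, Proposition \ref{prop_NF} gives
\begin{equation}\label{ex1}
N\Big|\int_I\int_\D\psi G_M\Big|\lec N^{1/2}M^{-1-\ka}w(M)^{-2}\mathcal B ,
\end{equation}
where $\mathcal B$ is the larger of the two values of
\[
B(f,g)+n^{1/2}\big(B(\psi,f)+B(\psi,g)\big).
\]
We claim that
\begin{equation}\label{ex2}
\mathcal B\lec\ell(M)^5M^{\be/2}\La^{-1/2}.
\end{equation}

Assume \eqref{ca}. We put $f$ or $\psi$ in $L^2L^\infty$ and the other factor in $L^\infty L^2$. Lemma \ref{lem_disp} (i) gives
\begin{align*}
&B(f,g)\lec\ell(M)^2\big(M^{\be/2}\La^{-1/2}+n^{1/2}\big),\\
&B(\psi,f)+B(\psi,g)\lec\ell(M)^2\La^{(\be-1)/2}.
\end{align*}
Since $n^{1/2}\La^{(\be-1)/2}\lec\ell(M)^3M^{\be/2}\La^{-1/2}$, we obtain \eqref{ex2}.

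Assume \eqref{cb}. We divide the time interval in the definition of $B$ into $n$ equal parts, and use Lemma \ref{lem_bil} and \eqref{norm} on each part. This gives
\[
B(f,g)\lec(nM)^{1/2},\qquad B(\psi,f)+B(\psi,g)\lec(n\La)^{1/2}.
\]
Hence $\mathcal B\lec\ell(M)M\La^{-1/2}$. Since $\be\ge2$, we obtain \eqref{ex2}.

By \eqref{ex1}, \eqref{ex2} and Lemma \ref{lem_dual},
\[
\|P_NS_\La\cI(G_M)\|_{X(I)}\lec(N/\La)^{1/2}M^{-\ka/2}\ell(M)^5w(M)^{-2}.
\]
We conclude by \eqref{Y2}, because $w(N)\le w(M)$ and $M^{-\ka/2}w(M)^{-1}\lec\ell(M)^{-7}$ for every $\al\ge2$.
\end{proof}

\section{main estimate}

We now show that boundedness in $\cH$ alone forces a solution into $Y_\infty$.

\begin{prop}\label{prop_main}
For every $E>0$ there exist $A,\tau_0>0$ with the following property. If $u$ is a solution on $[0,T]$ with $\sup_t\|u(t)\|_\cH\le E$, then $\|u\|_{Y_\infty(I)}\le A$ for every interval $I\subset[0,T]$ with $|I|\le\tau_0$.
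\end{prop}

We fix such a solution and put $A:=2E+1$. On any interval $I\subset[0,T]$ we have
\begin{equation}\label{inteq}
u=U(t-t_0)u(t_0)-\cI(u^2),\qquad\|U(t-t_0)u(t_0)\|_{Y_\infty(I)}\le2E .
\end{equation}
Let $\tau(\La)$ be the largest dyadic number $\tau\le1$ such that
\[
\|S_\La u\|_{Y_\La(I)}\le A\quad\text{for all }I\subset[0,T]\text{ with }|I|\le\tau .
\]
It exists by the next lemma, and it is nonincreasing in $\La$.

\begin{lem}\label{lem_start}
There exists $c=c(E)>0$ such that $\tau(\La)\ge c\La^{-\be}\ell(\La)^{-4}$.
\end{lem}

\begin{proof}
Let $|I|\le\La^{-\be}$ and $1\le N\le\La$, and let $\psi=P_NS_\La\psi$ be a test function. Let $u_*$ be the part of $u$ with $|\xi|<N/2$. Then $\int_\D\psi u_*^2=0$ and $\|u^2-u_*^2\|_{L^1}\lec E^2w(N)^{-1}$. By Lemma \ref{lem_disp} (i), $\|\psi\|_{L^1_IL^\infty}\lec|I|^{1/2}\ell(\La)^2$. Thus Lemma \ref{lem_dual} gives
\[
\|P_NS_\La\cI(u^2)\|_{X(I)}\lec N|I|^{1/2}\ell(\La)^2E^2w(N)^{-1}.
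\]
By \eqref{Y2} and Lemma \ref{lem_low},
\[
\|S_\La\cI(u^2)\|_{Y_\La(I)}\lec\La|I|^{1/2}\ell(\La)^2E^2 .
\]
Since $\be\ge2$, the left-hand side is at most $1$ when $|I|\La^\be\ell(\La)^4$ is small enough. We conclude by \eqref{inteq}.
\end{proof}

Put $p_1(M):=M^\be\ell(M)^6$ and $p_2(M):=M\ell(M)$. We say that $\La$ is $p_j$-extremal if
\[
p_j(\La)\tau(\La)\le p_j(M)\tau(M)\quad\text{for all }M\ge\La .
\]

\begin{lem}\label{lem_double}
There exist $\La_0$ and $\tau_0>0$, depending only on $E$, such that the following hold for $\La\ge\La_0$.

{\upshape(i)} If $\La$ is $p_1$-extremal, then $\tau(\La)>1/\La$.

{\upshape(ii)} If $\La$ is $p_2$-extremal, then $\tau(\La)>\tau_0$.
\end{lem}

\begin{proof}
We will choose $\tau_0\le1/2$ and $\La_0\ge1/\tau_0$. Suppose that (i) or (ii) fails for some $\La\ge\La_0$. In both cases $\tau(\La)\le\tau_0$. Put $\tau:=2\tau(\La)$ and let $I\subset[0,T]$ satisfy $|I|\le\tau$.

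For $M\ge\La$, the integer $n_M:=\tau/\tau(M)$ satisfies $n_M\le2p_j(M)/p_j(\La)$. Therefore, for $M\ge8\La$, Proposition \ref{prop_ex} applies with $n=n_M$. Indeed, \eqref{ca} holds in case (i), and \eqref{cb} holds in case (ii). Moreover $n_{4\La}\lec1$, so Lemma \ref{lem_X} (i) gives $\|S_{4\La}u\|_{Y_{4\La}(I)}\lec A$.

For each $t$ we have
\[
u^2=(S_{4\La}u)^2+\sum_{M\ge8\La}G_M\quad\text{in }L^1(\D),
\]
with partial sums bounded uniformly in $t$. We use Lemma \ref{lem_low} for $P_{<1}\cI(u^2)$, and Propositions \ref{prop_in} and \ref{prop_ex} for $P_{\ge1}S_\La\cI(u^2)$. Since $\sum_{M\ge\La}\ell(M)^{-2}\lec\ell(\La)^{-1}$, \eqref{inteq} gives
\[
\|S_\La u\|_{Y_\La(I)}\le2E+CA^2\big(\tau_0^{1/8}+\ell(\La_0)^{-1}\big).
\]
This is at most $A$ if $\tau_0$ is small and $\La_0$ is large in terms of $E$. As $2\tau(\La)\le1$, this contradicts the maximality of $\tau(\La)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
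Let $\La_1\ge\La_0$. By Lemma \ref{lem_start}, $p_1(M)\tau(M)\to\infty$ as $M\to\infty$. Hence $p_1\tau$ attains its minimum over $M\ge\La_1$ at some $\La$, which is $p_1$-extremal. By Lemma \ref{lem_double} (i),
\[
\tau(\La_1)\ge\frac{p_1(\La)}{p_1(\La_1)}\tau(\La)>\frac{p_1(\La)}{\La\,p_1(\La_1)}\ge\frac1{\La_1}.
\]
This holds for every $\La_1\ge\La_0$, so $p_2(M)\tau(M)\to\infty$. In the same way we find a $p_2$-extremal $\La\ge\La_1$. By Lemma \ref{lem_double} (ii), $\tau(\La_1)\ge\tau(\La)>\tau_0$.

Thus $\|S_{\La_1}u\|_{Y_{\La_1}(I)}\le A$ whenever $|I|\le\tau_0$. We let $\La_1\to\infty$ and use the monotone convergence theorem.
\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_uniq}}

\begin{proof}[Proof of Theorem \ref{thm_uniq}]
Let $u_1$ and $u_2$ be solutions bounded by $E$ in $\cH$. By Proposition \ref{prop_main}, $\|u_j\|_{Y_\infty(I)}\le A$ when $|I|\le\tau_0$. By \eqref{inteq} and Proposition \ref{prop_in},
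\begin{equation}\label{lip}
\|u_1-u_2\|_{Y_\infty(I)}\le2\|u_1(t_0)-u_2(t_0)\|_\cH+CA|I|^{1/8}\|u_1-u_2\|_{Y_\infty(I)}.
\end{equation}
The last term can be absorbed when $|I|$ is small in terms of $E$. Covering $[0,T]$ by finitely many such intervals, we obtain the uniqueness.

Next, we prove the conservation law on an interval $I=[t_0,t_1]$ with $|I|\le\tau_0$. Let $v_k$ be the Fourier projection of a solution $u$ to $\{|\xi|\ge1/k,\ |\zeta|\le k\}$. It is Lipschitz in $t$ with values in $L^2$. By the cancellation $\int_\D v_k^2\,\p_xv_k=0$,
\[
\|v_k(t_1)\|_{L^2}^2-\|v_k(t_0)\|_{L^2}^2=2\int_I\int_\D\p_xv_k\,(u-v_k)(u+v_k).
\]
We have $\|u-v_k\|_{L^2_I}\to0$ as $k\to\infty$. By Lemma \ref{lem_disp} (i) with $\La=1$, $\p_xP_{<1}v_k$ is bounded in $L^2_IL^\infty$, so its contribution tends to zero.

In the remaining part we decompose all three factors dyadically. Each term tends to zero by Lemma \ref{lem_bil}, applied to the first and the third factors. By \eqref{tri} and \eqref{sum}, the terms are dominated by a summable family which does not depend on $k$. Thus $\|u(t_1)\|_{L^2}=\|u(t_0)\|_{L^2}$. Since $u$ is weakly continuous, it follows that $u\in C([0,T]:L^2(\D))$.
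\end{proof}

For the existence when $\al=2$ we use the following result.

\begin{prop}[Bourgain \cite{Bo}]\label{prop_Bo}
Let $\al=2$ and $s\ge0$. For every real $\vp\in H^s(\D)$, with mean zero in $x$ when $\D=\T^2$, there is a solution $u\in C(\R:H^s(\D))$ of \eqref{KP}--\eqref{ini}. For every $T>0$, the map $\vp\mapsto u\in C([-T,T]:H^s(\D))$ is continuous.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to consider $t\ge0$. The inverse of \eqref{change} is continuous in $(m,u)\in\R\times C([0,T]:H^s)$, so it suffices to consider $m=0$. In both cases $H^s(\D)\subset\cH$, and the uniqueness follows from Theorem \ref{thm_uniq}. In case (i) the remaining assertions are given by Proposition \ref{prop_Bo}.

In case (ii) we have $\cH=L^2(\D)$. By Proposition \ref{prop_in}, the map
\[
u\mapsto U(t)\vp-\cI(u^2)
\]
is a contraction on the ball of radius $2\|\vp\|_{L^2}+1$ in the real Banach space $Y_\infty([0,\tau])$, for some $\tau=\tau(\|\vp\|_{L^2})>0$. Its fixed point satisfies \eqref{duh}. By Theorem \ref{thm_uniq}, it is continuous in $L^2$ and conserves the $L^2$ norm. We can therefore repeat the construction with the same $\tau$ and obtain a global solution. Finally, iterating \eqref{lip} shows that the solution map is Lipschitz continuous on bounded sets of data with $m=0$.
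\end{proof}

\end{document}
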